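\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}

\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\prob}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof that the Vickrey Auction with a Single Duplicate Bidder Approximates the Optimal Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Fu, Liaw and Randhawa proved that, when bidders' values are independent and regular but not identically distributed, the Vickrey auction with one well-chosen duplicate bidder earns at least $0.108$ of the ex ante optimal revenue.

We give a half-page, self-contained proof of their theorem, with the constant $2/15 > 0.133$. The proof fixes one price and adds up the bidders' \emph{odds} of accepting it. It uses no dichotomy between strong and weak bidders, no integration, and no earlier approximation result, not even the Bulow--Klemperer theorem. The same argument shows that the VCG auction for $k$ identical items, with $k$ duplicates of one bidder, earns $2/15$ of the ex ante optimal revenue; the constant of Fu, Liaw and Randhawa in that setting is $0.009$.

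\section{Introduction}
\label{sec:intro}

\citet{BK96} showed that a seller facing i.i.d.\@ regular bidders does at least as well by finding one more bidder and running the Vickrey auction as by running the optimal auction of \citet{M81}. For regular bidders with different distributions, \citet{HR09} showed that the Vickrey auction earns half of the optimal revenue once every bidder is given a \emph{duplicate}, that is, an independent competitor with the same distribution. \citet{FLR19} then showed that one duplicate is enough for a constant fraction, even against the larger benchmark of the ex ante optimal revenue.

We know of two routes to this last theorem. The original one separates two cases. If some bidder is likely to accept a high price, it applies the Bulow--Klemperer theorem to her. If no bidder is, it shows that the acceptance probabilities have a large sum and estimates the chance of two acceptances by exponentials. Two parameters are then tuned to balance the cases. The second route, due to \citet{FJ24}, compares the auction with anonymous pricing and then draws on the approximation theory of anonymous pricing. This note gives a direct argument that needs neither the two cases nor the intermediate mechanism.

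\subsection{Main Results}

\paragraph{Vickrey auction with a single duplicate.}
Let $\OPT$ be the ex ante optimal revenue. We show that duplicating the bidder most likely to accept the price $\OPT/3$ gives the Vickrey auction a revenue of at least $\frac{2}{15}\OPT$ (Theorem~\ref{thm:single}).

The idea is to measure a bidder who accepts with probability $q$ by her odds $q/(1-q)$. A probability is at most $1$, so a sum of probabilities undercounts a single strong bidder, and she must be treated separately. Odds are unbounded, and their sum treats one strong bidder and a crowd of weak ones alike. By regularity, the odds at the price $\OPT/3$ always sum to at least $2$. The duplicate ensures that this stays true after any one bidder is removed. It follows that two acceptances are at least as likely as one, and that one is at least twice as likely as none.

\paragraph{$k$ duplicates for $k$-items auctions.}
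With $k$ duplicates, the odds survive the removal of any $k$ bidders. This gives the same constant $2/15$ for $k$ identical items and unit-demand bidders (Theorem~\ref{thm:k}). The earlier bound of $0.009$ \citep[Theorem~4.1]{FLR19} takes a longer case analysis and a comparison theorem of Hoeffding.

\paragraph{Related literature.}
For a single item, $2/15$ is not the best known constant, and our contribution is the proof. \citet[Theorems~12 and~13]{FJ24} obtain $0.3817$ of the revenue of Myerson's auction, which is the tight ratio for anonymous pricing \citep{JLQTX19}. Combined instead with the bound of \citet{AHNPY19} on anonymous pricing, their route gives $1/e$ of the ex ante optimal revenue. Those constants rest on worst-case analyses of anonymous pricing that are far longer than this note.

Several of our ingredients come from earlier work. Splitting the ex ante revenue at a threshold, bounding a revenue curve by a chord, and duplicating the bidder most likely to accept the threshold all appear in \citet{FLR19}; the splitting is familiar from prophet inequalities \citep{SC84}. The consequence of regularity that we use amounts to saying that price times odds is non-increasing in the price. This is the inscribed triangle property of \citet{HR14}, which \citet{FJ24} study under the name quasi-regularity. Expressing the law of independent trials through their odds is classical; see, e.g., \citet{Bruss00}. What we add is the observation that the sum of the odds directly controls both the benchmark and the auction's revenue.

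\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:single} contains the whole proof for a single item, and Section~\ref{sec:k} extends it to $k$ items. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Auctions with duplicate bidders.}
There are $n$ bidders with independent values $v_j \geq 0$, drawn from distributions $F_1, \ldots, F_n$. A duplicate of bidder~$i$ is a new bidder whose value is drawn from $F_i$ independently of all others. The revenue of the Vickrey auction is the expected second highest value. With $k$ identical items and unit-demand bidders, the revenue of the VCG auction is $k$ times the expected $(k+1)$-st highest value.

\paragraph{Revenue curves.}
Bidder~$j$ \emph{accepts} a price $p$ if $v_j \geq p$. We write $q_j(p)$ for the probability of this event and, when $q_j(p) < 1$,
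\[
  o_j(p) = \frac{q_j(p)}{1 - q_j(p)}
\]
for its \emph{odds}. The bidder's revenue curve is $\Rev_j(x) = x \cdot \sup\{p \geq 0 : q_j(p) \geq x\}$ for $x \in (0,1]$, with $\Rev_j(0) = 0$. It is nonnegative, and by definition
\begin{equation}
  \label{eq:below}
  \Rev_j(x) \leq px \qquad \text{whenever } x > q_j(p).
\end{equation}
The distribution $F_j$ is \emph{regular} if $\Rev_j$ is concave. For distributions with densities, this is the usual condition that virtual values are non-decreasing \citep{BR89}. We allow atoms and unbounded supports.

\paragraph{Ex ante optimal revenue.}
For $k$ items, the ex ante optimal revenue of the original $n$ bidders is
\[
  \OPT = \sup\Big\{ \sum_{j=1}^n \Rev_j(x_j) \;:\; x_1, \ldots, x_n \in [0,1],\ \sum_{j=1}^n x_j \leq k \Big\}.
\]
For regular bidders it is an upper bound on the revenue of the optimal auction. It is finite, because nonnegative concave functions on $[0,1]$ are bounded. We assume $\OPT > 0$, since otherwise there is nothing to prove.

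\section{The Vickrey Auction with a Single Duplicate Bidder}
\label{sec:single}

In this section $k = 1$. The following theorem implies Theorem~3.1 of \citet{FLR19}, which has the same hypotheses and benchmark and the constant $0.108$.

\begin{theorem}
\label{thm:single}
Let $n$ bidders have independent values with regular distributions $F_1, \ldots, F_n$, and let $i$ be a bidder most likely to accept the price $p = \OPT/3$. The Vickrey auction with these $n$ bidders and one duplicate of bidder~$i$ has revenue at least $\frac{2}{15}\OPT$.
\end{theorem}

Regularity enters only through the next lemma, which puts each revenue curve under a line.

\begin{lemma}
\label{lem:line}
If $F_j$ is regular, $p > 0$ and $q_j(p) < 1$, then $\Rev_j(x) \leq p\,\big(x + o_j(p)\big)$ for all $x \in [0,1]$.
\end{lemma}

\begin{proof}
For $x > q_j(p)$ this follows from~\eqref{eq:below}. For $x \leq q_j(p)$, take any $y$ with $q_j(p) < y < 1$. Then
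\[
  \Rev_j(x) \leq \frac{\Rev_j(x)}{1-x} \leq \frac{\Rev_j(y)}{1-y} \leq \frac{py}{1-y},
\]
where the second inequality is concavity on $[x,1]$ together with $\Rev_j(1) \geq 0$, and the third is~\eqref{eq:below}. Now let $y$ decrease to $q_j(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
The auction collects at least $p$ whenever two bidders accept $p$, so it suffices to show that this has probability at least $2/5$. If $q_i(p) = 1$, then bidder~$i$ and her duplicate always accept. We may therefore assume that all the odds $o_j = o_j(p)$ are finite.

Summing Lemma~\ref{lem:line} over the bidders gives $3p = \OPT \leq p\,(1 + o_1 + \cdots + o_n)$, that is,
\[
  o_1 + \cdots + o_n \geq 2.
\]
Call the duplicate bidder $n+1$. Her odds $o_{n+1} = o_i$ are the largest, so \emph{any $n$ of the $n+1$ bidders have odds summing to at least $2$}.

Let $P_r$ be the probability that exactly $r$ of the $n+1$ bidders accept $p$. By independence, the set of accepting bidders equals a given set $T$ with probability $P_0 \prod_{j \in T} o_j$. Hence, with indices running over all $n+1$ bidders,
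\[
  P_1 = P_0 \sum_j o_j \geq 2P_0
  \qquad\text{and}\qquad
  P_2 = \frac{P_0}{2} \sum_j o_j \sum_{\ell \neq j} o_\ell \geq P_0 \sum_j o_j = P_1 .
\]
Thus $P_0 + P_1 \leq \frac32 P_2$. Fewer than two acceptances are therefore at most $\frac32$ times as likely as two or more, so two or more have probability at least $2/5$.
\end{proof}

\section{The VCG Auction with $k$ Duplicates in $k$-Items Auctions}
\label{sec:k}

We now allow several duplicates of the same bidder, each competing as an ordinary bidder. This is the ``free'' setting of \citet{FLR19}. As they observe, fewer than $k$ duplicates can leave the VCG auction with no revenue, for instance when only one bidder has a positive value.

\begin{theorem}
\label{thm:k}
Let there be $k$ identical items and $n$ unit-demand bidders with independent regular values, and let $i$ be a bidder most likely to accept the price $p = \OPT/(3k)$. The VCG auction with these $n$ bidders and $k$ duplicates of bidder~$i$ has revenue at least $\frac{2}{15}\OPT$.
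\end{theorem}

\begin{proof}
By Theorem~\ref{thm:single} we may take $k \geq 2$. The auction collects at least $kp = \OPT/3$ whenever $k+1$ bidders accept $p$, and we show that this has probability at least $2/5$. It is certain if $q_i(p) = 1$, so assume that all the odds $o_j = o_j(p)$ are finite.

Lemma~\ref{lem:line} gives $3kp = \OPT \leq p\,(k + o_1 + \cdots + o_n)$, so $o_1 + \cdots + o_n \geq 2k$. The duplicates add $k o_i$ to this sum, and removing at most $k$ of the $n+k$ bidders subtracts at most $k o_i$. Hence $\sum_{\ell \notin T} o_\ell \geq 2k$ for every set $T \subseteq \{1, \ldots, n+k\}$ with $|T| \leq k$.

Let $A$ be the set of bidders who accept $p$, and let $P_r = \prob{|A| = r}$. For $\ell \notin T$ we have $\prob{A = T \cup \{\ell\}} = o_\ell \prob{A = T}$, and each set of size $r+1$ can be written as $T \cup \{\ell\}$ with $|T| = r$ in exactly $r+1$ ways. So for $0 \leq r \leq k$,
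\[
  (r+1)\,P_{r+1} = \sum_{|T| = r} \prob{A = T} \sum_{\ell \notin T} o_\ell \geq 2k\,P_r .
\]
In particular $P_r \leq \frac12 P_{r+1}$ for $r < k$, and $P_k \leq \frac{k+1}{2k} P_{k+1} \leq \frac34 P_{k+1}$. Summing the geometric series,
\[
  \prob{|A| \leq k} \leq 2P_k \leq \tfrac32 P_{k+1} \leq \tfrac32 \prob{|A| \geq k+1},
\]
and therefore $\prob{|A| \geq k+1} \geq 2/5$.
\end{proof}

\section{Conclusion and Open Questions}
\label{sec:conclusion}

Both theorems follow from two facts: the ex ante revenue forces a large sum of odds at a single price, and duplicating the bidder with the largest odds keeps that sum large when a few bidders are removed.

Looking at one price is what keeps the proof short, and it also costs revenue, since all payments below that price and all excess above it are ignored. It would be interesting to know whether a comparably short argument shows that one duplicate earns half of the optimal revenue, matching the guarantee of \citet{HR09} for $n$ duplicates. No fraction above $0.6365$ is possible \citep{FJ24}. One may also ask whether sums of odds help with the question of \citet{FLR19} on whether $k$ duplicates suffice under a matroid constraint of rank~$k$.

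\end{document}
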